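# A short proof of the Nevins–Sierra theorem on birationally commutative factors, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nevins and Sierra showed that a noetherian graded algebra with a suitable coarse moduli space of points maps onto a naïve blowup algebra in large degree. We give a short proof that uses no theory of naïve blowups, and we remove their hypotheses of local factoriality and uncountability. Their theorem also asserts that the point space is noetherian. We show by an explicit example that this assertion is false, and we determine exactly when it holds.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $R$ be a left and right noetherian connected graded $k$-algebra generated in degree 1. Let $F=Y_\infty$ be its functor of point modules (the *point space*), and let $H$ be its functor of tails of points; see §2.

A morphism $H\to X$ *corepresents* $H$ if every morphism from $H$ to a scheme factors uniquely through it. We need this only for targets of finite type. Let $p:F\to H\to X$ be the composite. For $x\in X$, a subscript $(x)$ denotes base change to $\operatorname{Spec}\mathcal O_{X,x}$. The indeterminacy locus of $p^{-1}$ is
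$$\Omega=\{x\in X: F_{(x)}\to \operatorname{Spec}\mathcal O_{X,x}\text{ is not an isomorphism}\}.$$

Given $\sigma\in\operatorname{Aut}X$, write $(-)^\sigma$ for pullback. For an invertible sheaf $\mathcal L$ and a finite subscheme $P$ with ideal $\mathcal I$, put $\mathcal L_n=\mathcal L\otimes\cdots\otimes\mathcal L^{\sigma^{n-1}}$ and $\mathcal I_n=\mathcal I\cdots\mathcal I^{\sigma^{n-1}}$. The *naïve blowup algebra* is
$$R(X,\mathcal L,\sigma,P)=\bigoplus_n H^0(\mathcal I_n\mathcal L_n)\ \subseteq\ B(X,\mathcal L,\sigma)=\bigoplus_n H^0(\mathcal L_n).$$
The sheaf $\mathcal L$ is *$\sigma$-ample* if, for each coherent $\mathcal F$, we have $H^i(\mathcal F\otimes \mathcal L_n)=0$ for $i>0$ and $n\gg0$. An infinite set is *critically dense* if it meets every proper closed subset in a finite set. As in [NS, Definition 2.1], a space such as $F$ is *noetherian* if it has an fpqc atlas by a noetherian scheme.

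### Previous results

Building on [ATV], Rogalski and Zhang [RZ] proved that a strongly noetherian $R$ maps onto some $B(X,\mathcal L,\sigma)$ in large degree. The main theorem of Nevins and Sierra [NS, Theorems 1.2 and 8.1] extends this. It assumes that $k$ is uncountable and that:

- (i) a projective scheme $X$ corepresents $H$;
- (ii) $X$ is a variety of dimension $\ge2$, and is either a surface or locally factorial at the points of $\Omega$;
- (iii) $H(k)\to X(k)$ is bijective;
- (iv) $\Omega$ is countable.

Its conclusions are:

1. there is a map $g:R\to B(X,\mathcal L,\sigma)$, with $\mathcal L$ $\sigma$-ample, that is universal for maps to birationally commutative algebras;
2. $g(R)$ equals some $R(X,\mathcal L,\sigma,P)$ in large degree, and the points of $P$ have critically dense orbits;
3. $Y_\infty$ is noetherian;
4. $\Omega$ is critically dense (when nonempty).

I know of no other proof of this theorem.

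### New results

**Theorem A.** *Let $k$ be any algebraically closed field. Suppose that a projective variety $X$ of dimension $\geq2$ corepresents $H$, that $H(k)\to X(k)$ is injective, and that all points of $\Omega$ are closed. Then there are $\sigma\in\operatorname{Aut}X$, a $\sigma$-ample invertible sheaf $\mathcal L$, a finite subscheme $P$ whose points have critically dense orbits, and a graded homomorphism $g:R\to R(X,\mathcal L,\sigma,P)$ such that:*

*(a) $g$ is surjective in large degree;*

*(b) $\ker g$ is the common annihilator of all point modules over all commutative base rings, and every graded homomorphism $R\to A[t;\tau]$, with $A$ commutative noetherian and $\tau\in\operatorname{Aut}_kA$, kills $\ker g$ in large degree;*

*(c) $\Omega=\bigcup_{n\ge0}\sigma^{-n}(\operatorname{Supp}P)$.*

The set $\Omega$ is stable under specialization. So if $k$ is uncountable, (iv) forces its points to be closed. Part (b) is the universal property as defined in [NS]. Thus Theorem A proves conclusions 1, 2 and 4 under weaker hypotheses. It confirms the expectation in [NS, §8] that local factoriality is unnecessary.

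**Conclusion 3 is false as stated**, so it cannot be proved. The next two theorems give its correct form and a counterexample. Let $X_\infty\subseteq Y_\infty$ be the strict transform of $X$.

**Theorem B.** *In the setting of Theorem A, $X_\infty$ is noetherian. The space $Y_\infty$ is noetherian if and only if it equals $X_\infty$ over some nonempty open subset of $X$. This holds if $P$ is a local complete intersection with at most one point on each orbit.*

**Theorem C.** *There is a noetherian connected graded $\mathbb C$-algebra, generated in degree 1 and satisfying (i)–(iv) with $X=\mathbb P^2$, whose point space is not noetherian.*

Theorem C also disproves the conjecture, made at the end of [NS], that every noetherian algebra has a noetherian point space.

### What is simpler

The proof in [NS] imports both surjectivity and critical density from a theorem of Rogalski and Stafford, quoted as [NS, Theorem 8.2]. It also uses the ampleness theorem for naïve blowups [RS0], their moduli theory [NS1], and theorems on exponential growth. We use none of these, and no lemma of [NS]. Two observations replace them.

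- The sheaf of rings $\mathcal O_X\otimes R$ is noetherian, by Hilbert's basis theorem. This yields critical density and all the finiteness we need, without any ampleness.
- Inverting one element of $R_1$ and comparing Krull dimensions produces a nonzero conductor. This works on reducible and nonreduced schemes too, so a single induction proves surjectivity.

Apart from textbook material, Theorems A and B use one quoted result.

**Keeler's criterion** [Ke, Theorem 1.3]. *Suppose that the eigenvalues of $\sigma$ on the lattice $\operatorname{Num}X$ of Cartier divisors modulo numerical equivalence are roots of unity, and that some $\mathcal L_n$ is ample. Then $\mathcal L$ is $\sigma$-ample.*

Several ideas come from earlier work. Lemma 2.1 and §§3–4 streamline arguments of [NS], and §3 uses the local stabilization idea of [RS, §2]. Proving surjectivity through a conductor follows [AS], [RZ] and [RS]. The link between critical density and noetherianity comes from [ASZ] and [KRS].

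## 2. Preliminaries

Let $\mathbb P=\mathbb P(R_1)$ be the space of rank-one quotients of $R_1$. As in [ATV, §3], a point module $M\in F(A)$ is the same as a sequence $y=(y_0,y_1,\dots)$ in $\mathbb P(A)$ such that each $y_0\otimes\cdots\otimes y_{n-1}$ factors through $A\otimes R_n$. The target of this map is $M_n$, and we write $r(y)\in M_n$ for the image of $r\in R_n$. If $\Psi$ is the shift, then
$$(rr')(y)=r(y)\otimes r'(\Psi^ny)\qquad(r\in R_n).\tag{1}$$

An element of $H(A)$ is a finitely generated graded $A\otimes R$-module with $M_i$ invertible for $i\gg0$, taken up to isomorphism in large degree and twisting by $\operatorname{Pic}A$. It is determined by the quotients $A\otimes R_1\to M_i^{-1}\otimes M_{i+1}$ for $i\gg0$. So $H(A)$ consists of germs at infinity of sequences, and
$$H=\varinjlim\,(F\xrightarrow{\Psi}F\xrightarrow{\Psi}\cdots).$$

**An atlas.** Choose a basis $e_j$ of $R_1$ and an indeterminate $c$. Let $U\subset F\times\operatorname{Spec}k(c)$ be the locus where $\sum c^je_j$ is nonzero at every $y_i$. It is a closed subscheme of an infinite-dimensional affine space over $k(c)$.

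The morphism $U\to F$ is affine and faithfully flat. Indeed, its pullback to a local ring $A$ is a localization of $A[c]$ at polynomials that are nonzero modulo the maximal ideal. The diagonal of $F$ is a closed immersion, so $F$ is an fpqc-algebraic space with atlas $U$.

Let $Y_n$ be the scheme-theoretic image of $U$ in $\mathbb P^{\times n}$. It is the smallest closed subscheme through which $F\to\mathbb P^{\times n}$ factors, and the Segre map embeds it in $\mathbb P(R_n)$. Forgetting the last or the first coordinate gives morphisms $\phi,\psi:Y_{n+1}\to Y_n$. The map $\phi$ is scheme-theoretically dominant and proper, hence surjective.

We have $F=\varprojlim_\phi Y_n$, so every closed point of $Y_n$ lifts to $F(k)$. Also $U=\varprojlim U_n$, where $U_n\to Y_n$ is the affine fpqc cover defined in the same way as $U$.

**From now until §8 we assume the hypotheses of Theorem A.** The shift is an automorphism of $H$, so it induces $\sigma\in\operatorname{Aut}X$ with $p\Psi=\sigma p$.

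**Lemma 2.1.** *There is $N$ such that $p$ factors through a morphism $f_n:Y_n\to X$ for each $n\ge N$. We have $f_{n+1}=f_n\phi$ and $\sigma f_{n+1}=f_n\psi$. Each $f_n$ is an isomorphism over the complement of a finite set $\Omega_n\subseteq\Omega$.*

*Proof.* As $X$ is of finite type, $\operatorname{Hom}(-,X)$ turns filtered limits of affine schemes into colimits [EGA, 8.14.2]. So for large $n$, the map $U\to X$ comes from a map $U_n\to X$ whose two pullbacks to $U_n\times_{Y_n}U_n$ agree. It descends to $f_n$. The two identities hold on $F$, hence on $Y_{n+1}$ by minimality.

For $x\notin\Omega$, the map $F_{(x)}\to Y_{n,(x)}$ is a section of $f_n$, hence a closed immersion. It is also scheme-theoretically dominant, since the image of $U$ commutes with flat base change. So $f_n$ is an isomorphism over $\operatorname{Spec}\mathcal O_{X,x}$, and therefore over a neighbourhood of $x$. Thus the locus $\Omega_n$ over which $f_n$ is not an isomorphism is a closed set consisting of closed points. ∎

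Consider a graded quasi-coherent sheaf $\mathcal N=\bigoplus_{n\ge0}\mathcal N_n$ with an $\mathcal O_X$-linear graded right action of $R$. Call it a *finite module* if it is finitely generated over $C\otimes R$ on each affine open $\operatorname{Spec}C$. The next lemma also holds for left modules.

**Lemma 2.2.** *Let $\mathcal N$ be a finite module.*

*(a) For coherent $\mathcal E$, every graded subquotient module of $\mathcal E\otimes\mathcal N$ is finite.*

*(b) Each $H^i(X,\mathcal N)$ is a finitely generated $R$-module.*

*(c) All finite-length subsheaves of all the $\mathcal N_n$ are supported on one finite set.*

*Proof.* (a) The ring $C\otimes R$ is noetherian by Hilbert's basis theorem.

(b) There is an exact sequence $0\to\mathcal N'\to\mathcal E\otimes_kR\to\mathcal N\to0$ with $\mathcal E$ coherent and $\mathcal N'$ finite. The module $H^i(\mathcal E\otimes_kR)=H^i(\mathcal E)\otimes_kR$ is finitely generated. Use descending induction on $i$.

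(c) These subsheaves sum to a submodule, which by (a) is generated in finitely many degrees. ∎

## 3. Periodic points

**Proposition 3.1.** *No point of $\Omega$ is $\sigma$-periodic.*

*Proof.* Let $O$ be an orbit of closed points of finite size $r$.

*The fibres over $O$.* Since $f_N$ is surjective, some $y\in F(k)$ lies over $O$. Since $H(k)\to X(k)$ is injective, $y$ and $\Psi^ry$ have the same germ. So a high shift of $y$ is periodic. Its shifts give points $v^x\in F(k)$, for $x\in O$, with $p(v^x)=x$ and $\Psi v^x=v^{\sigma x}$.

Let $v^x_n\in Y_n$ be the image of $v^x$, and let $J^x_n\subset R_n$ be the hyperplane vanishing there. By (1), $\bigoplus_n J^x_n$ is a right ideal and $\bigoplus_nJ_n^{\sigma^{-n}x}$ is a left ideal. They are finitely generated, so for $n\gg0$ and all $x\in O$,
$$J^x_{n+1}=J^x_nR_1=R_1J^{\sigma x}_n .$$
Hence the scheme-theoretic fibres $\phi^{-1}(v^x_n)$ and $\psi^{-1}(v_n^{\sigma x})$ both equal the reduced point $v^x_{n+1}$.

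In particular, $v^x$ is the only $\Psi$-preimage of $v^{\sigma x}$ in $F(k)$. Any $k$-point over $x$ has the same germ as $v^x$, and therefore equals $v^x$. So $f_n^{-1}(x)$ is a single point. By properness, $Y_{n,(x)}=\operatorname{Spec}\Lambda_{n,x}$ for a finite local $\mathcal O_{X,x}$-algebra $\Lambda_{n,x}$.

*Stabilization.* For $n\gg0$, Nakayama's lemma shows that
$$\phi^*:\Lambda_{n,x}\to \Lambda_{n+1,x}\quad\text{and}\quad\psi^*:\Lambda_{n,\sigma x}\to \Lambda_{n+1,x}$$
are surjective. The first is also injective, so $F_{(x)}=Y_{n,(x)}$. Composing the maps $\Psi^*$ around the orbit gives a surjective endomorphism of a noetherian ring, which must be bijective. So each $\Psi:F_{(x)}\to F_{(\sigma x)}$ is an isomorphism.

*Gluing.* Fix $n\gg0$. Form $X'$ by gluing $X\setminus O$ to the part of $Y_n$ over $X\setminus(\Omega_n\setminus O)$. Then $p$ factors as $F\xrightarrow{p'}X'\xrightarrow{\nu}X$. Here $\nu$ is finite and is an isomorphism off $O$, while $p'$ identifies $F_{(x)}$ with $X'_{(x)}$ for $x\in O$.

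The schemes $X\setminus O$ and $F_{(x)}$ form an fpqc cover of $X'$. The maps $\sigma$ and $\Psi$ agree on overlaps, so they glue to an automorphism $\sigma'$ of $X'$ with $p'\Psi=\sigma'p'$. The maps $(\sigma')^{-m}p'$ then define a morphism $H\to X'$. Since $X$ corepresents $H$, we have $p'=jp$ for some $j:X\to X'$.

Now $\nu j=\mathrm{id}$, because this holds at the generic point. On $X'_{(x)}=F_{(x)}$, the equation $p'=jp$ says that $j\nu=\mathrm{id}$. So $x\notin\Omega$. ∎

## 4. The homomorphism and its kernel

Let $K=k(X)$. There is a unique point of $F(K)$ over the generic point of $X$. Since $p\Psi=\sigma p$, it has the form $(\lambda,\lambda\sigma,\lambda\sigma^2,\dots)$ for a rational map $\lambda:X\dashrightarrow\mathbb P$. Represent $\lambda$ by a linear map $w:R_1\to K$. The relations of $R$ vanish on this sequence, so $r\mapsto w(r)t$ extends to a homomorphism
$$g:R\to K[t;\sigma],\qquad ta=a^\sigma t.$$

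Write $S=g(R)=\bigoplus W_nt^n$ and $\mathcal R_n=\mathcal O_XW_n\subset K$. Then $\mathcal R_n=\mathcal R_1\mathcal R_1^\sigma\cdots\mathcal R_1^{\sigma^{n-1}}$. We obtain a finite right module and a finite left module,
$$\mathcal R=\mathcal O_XS\cong\bigoplus\mathcal R_n,\qquad \mathcal R'=S\,\mathcal O_X\cong\bigoplus\mathcal R_n^{\sigma^{-n}}.$$
Let $Z$ be the locus where $\mathcal R_1$ is not invertible, or equivalently where $\lambda$ is undefined. It is closed and contained in $\Omega$, hence finite.

**Proposition 4.1.** *For every $y\in F(A)$ and every $m$, the map $A\otimes R_m\to M_m$ factors through $p(y)^*\mathcal R_m$.*

*Proof.* Let $\mathcal K_m=\ker(\mathcal O_X\otimes R_m\to\mathcal R_m)$. We must show that $\mathcal K_m$ *vanishes at $y$*, meaning that $p(y)^*\mathcal K_m\to M_m$ is zero. We may assume that $A$ is local.

The left module $\bigoplus\mathcal K_n^{\sigma^{-n}}$ is the kernel of $\mathcal O_X\otimes R\to\mathcal R'$, so it is finite. Hence there is $e\ge N$ with
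$$\mathcal K_{n+e}=R_n\,\mathcal K_e^{\sigma^n}\quad\text{for all }n\ge0.$$
By Proposition 3.1, we can choose $n\geq m$ so that $p(\Psi^ny)=\sigma^np(y)$ misses the finite set $\Omega_e$. Off $\Omega_e$, the scheme $Y_e$ is identified with the variety $X$. There the map $f_e^*\mathcal K_e\to\mathcal O_{Y_e}(1)$ is generically zero, hence zero.

So $\mathcal K_e$ vanishes at $\Psi^ny$, and by (1), $\mathcal K_{n+e}$ vanishes at $y$. In particular $\mathcal K_mR_{n+e-m}$ vanishes at $y$. The values of $R_{n+e-m}$ at $\Psi^my$ generate an invertible module, so by (1) again, $\mathcal K_m$ vanishes at $y$. ∎

Applying this in degree 1 to $\Psi^iy$ gives
$$y_i=\lambda\sigma^ip(y)\quad\text{whenever }\sigma^ip(y)\text{ misses }Z.\tag{2}$$

**Corollary 4.2.** *We have $\Omega=\bigcup_{i\ge0}\sigma^{-i}Z$, and Theorem A(b) holds.*

*Proof.* If $x\notin\Omega$, then every $\lambda\sigma^i$ is defined at $x$. Conversely, if they are all defined at $x$, they give a section of $F_{(x)}\to\operatorname{Spec}\mathcal O_{X,x}$. This map is a monomorphism by (2), so it is an isomorphism.

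By Proposition 4.1, $\ker g$ vanishes at every point of $F$, so it annihilates every point module. Conversely, an element that annihilates the generic point module lies in $\ker g$.

Let $r\mapsto\alpha_n(r)t^n$, for $r\in R_n$, be a homomorphism $R\to A[t;\tau]$. Put $I=A\alpha_1(R_1)$, so that $\alpha_n(R_n)\subseteq I\,\tau(I)\cdots\tau^{n-1}(I)$. Take a minimal primary decomposition of $0\subset A$. It suffices to show that each component $\mathfrak Q$ contains $\alpha_n((\ker g)_n)$ for $n\gg0$.

The radical $\mathfrak q$ of $\mathfrak Q$ is an associated prime, so it is $\tau$-periodic. If it contains one $\tau^i(I)$, it contains them for infinitely many $i\geq0$. Then $\alpha_n(R_n)\subseteq\mathfrak Q$ for $n\gg0$. Otherwise $(\tau^i\alpha_1)_{i\ge0}$ is a point of $F(A_{\mathfrak q})$, and so $\alpha_n((\ker g)_n)\subseteq\ker(A\to A_{\mathfrak q})\subseteq\mathfrak Q$. ∎

In the notation of [NS], this says $\ker g=\ker\theta'$. The generic point module lies in the essential part of $F$, so $\ker\theta'\subseteq\ker\theta^e\subseteq\ker g$. This recovers [NS, Theorem 8.1(e)] as well.

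## 5. Critical density and ampleness

**Proposition 5.1.** *Every point of $Z$ has a critically dense orbit.*

*Proof.* Such an orbit is infinite by Proposition 3.1. Let $z$ be its first point in $Z$, so that $x_n=\sigma^{-n}z\notin Z$ for $n>0$. Put $A=\mathcal O_{X,z}$ and $G=(\mathcal R_1)_z$. At $x_n$, the only non-invertible factor of $\mathcal R_{n+1}$ is $\mathcal R_1^{\sigma^n}$. So $\sigma^n$ identifies $(\mathcal R_{n+1})_{x_n}$ with $G$, up to isomorphism.

*Claim: $G$ has depth 1.* Let $C$ be the reduced closure of the orbit. Its singular locus is closed, invariant and nowhere dense, so $\mathcal O_{C,z}$ is regular.

Resolve $\mathcal O_C$ by vector bundles. By Lemma 2.2(a), each $\mathcal{T}or_i(\mathcal O_C,\mathcal R)$ is a finite module. For $i\ge1$ its graded pieces have finite length, so by Lemma 2.2(c) it vanishes at $x_n$ for $n\gg0$. As $C$ is invariant, $\operatorname{Tor}^A_i(\mathcal O_{C,z},G)=0$ for all $i\ge1$. A minimal free resolution of $G$ therefore remains a minimal resolution over the regular ring $\mathcal O_{C,z}$. So it is finite.

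Since $G$ is torsion-free and not free, the Auslander–Buchsbaum formula gives $\operatorname{depth}A\ge2$. On the punctured spectrum of $A$, the sheaf $G$ is invertible, and taking determinants in the resolution shows that it is trivial. Taking sections there embeds $G$ in $A$ with nonzero cokernel of finite length. This proves the claim.

Now let $E\subset X$ be an effective Cartier divisor. If $x_n\in E$, then by the claim $\mathcal O_E\otimes\mathcal R_{n+1}$ has depth 0 at $x_n$. By Lemma 2.2(c), applied to $\mathcal O_E\otimes\mathcal R$, this happens for only finitely many $n$. Every proper closed subset lies in such an $E$, so the backward orbit is critically dense.

The same argument, applied to $\mathcal R'$ and the last point of $Z$ on the orbit, handles the forward orbit. ∎

A dense orbit misses the singular locus, so $X$ is smooth along $Z$. Hence $\mathcal L=\mathcal R_1^{\vee\vee}$ is invertible, and $\mathcal R_1=\mathcal I\mathcal L$, where $\mathcal I$ defines a finite subscheme $P$ with support $Z$. Thus $\mathcal R_n=\mathcal I_n\mathcal L_n$, and
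$$S\ \subseteq\ T:=R(X,\mathcal L,\sigma,P)\ \subseteq\ B:=B(X,\mathcal L,\sigma).$$
Theorem A(c) now follows from Corollary 4.2.

**Proposition 5.2.** *The sheaf $\mathcal L$ is $\sigma$-ample.*

*Proof.* We check the two conditions of Keeler's criterion.

*Ampleness of $\mathcal L_N$.* Off a finite set, the sections $W_N$ generate $\mathcal L_N$ and define the immersion $f_N^{-1}$. So on any subvariety $C$ of dimension $e>0$, some $s\in W_N$ has a zero but is not identically zero. By induction on $e$,
$$(\mathcal L_N^e\cdot C)=(\mathcal L_N^{e-1}\cdot\operatorname{div}(s|_C))>0.$$
By the Nakai–Moishezon criterion, $\mathcal L_N$ is ample.

*Eigenvalues.* The noetherian graded domain $S$ satisfies the Ore condition. Its fractions of degree zero form a subfield of $K$ containing all ratios of elements of $W_N$, so this subfield is $K$.

Fix a very ample divisor $\Theta$ and an integer $m\geq1$. A common denominator for a basis of $H^0(\mathcal O(m\Theta))\subset K$ gives a nonzero $s$ in some $W_n$ with $sH^0(\mathcal O(m\Theta))\subseteq W_n$. So $\mathcal L_n-m\Theta$ is effective.

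Let $\rho=(\sigma^{-1})^*$ and $d=\dim X$. Put $a_i=(\rho^i\Theta\cdot\Theta^{d-1})>0$ and $b_i=a_0+\dots+a_i$. Fix $\gamma>0$ with $\gamma\Theta-\mathcal L$ ample. Intersecting $\rho^i(\mathcal L_n-m\Theta)$ with $\Theta^{d-1}$ gives
$$ma_i\le \gamma(a_i+\dots+a_{i-n+1})\le \gamma b_i\qquad(i\ge n).$$
As $m$ was arbitrary, $a_i/b_i\to0$. Hence $b_{i-1}/b_i\to1$, and $a_i$ grows subexponentially.

Every irreducible curve $C$ is a component of a complete intersection of divisors in multiples of $|\Theta|$. So for each ample class $\xi$ we have $0\le(\rho^i\xi\cdot C)\le\mathrm{const}\cdot a_i$. Ample classes span $\operatorname{Num}(X)_{\mathbb R}$ and curves span its dual. Hence all eigenvalues of the invertible integer matrix $\rho$ have modulus at most 1. By Kronecker's theorem they are roots of unity. ∎

## 6. Surjectivity

For a $\sigma$-invariant closed subscheme $D\subseteq X$, put
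$$T_D=\bigoplus H^0(\mathcal R_n|_D),\qquad B_D=\bigoplus H^0(\mathcal L_n|_D),$$
and let $S_D$ be the image of $S$ in $T_D$. If $D\ne X$, then $D$ misses $\Omega$, whose points have dense orbits. In that case $\mathcal R_n|_D=\mathcal L_n|_D$ and $T_D=B_D$.

The case $D=X$ of the next proposition completes the proof of Theorem A.

**Proposition 6.1.** *For every invariant $D$, the rings $S_D$ and $T_D$ agree in large degree.*

*Proof.* By noetherian induction, we may assume that $D\neq\emptyset$ and that the result holds for all invariant $D'\subsetneq D$. Lemma 2.2(b), applied to $\mathcal O_D\otimes\mathcal R$ and $\mathcal O_D\otimes\mathcal R'$, shows that $T_D$ is finitely generated over $S_D$ on both sides.

*Step 1: inverting one element.* Let $K_D$ be the product of the local rings of $D$ at its associated points. These points lie outside $\Omega$ and are permuted by $\sigma$. Choose $u\in R_1$ that generates $\mathcal R_1$ at all of them. Then $b\mapsto(b/u^n)u^n$, for $b$ of degree $n$, embeds $T_D$ in $Q=K_D[u^{\pm1};\sigma]$.

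Let $b\in T_D$ have degree $n\ge N$. By Proposition 4.1, $b$ gives a section of $\mathcal O(1)$ on the closed subscheme $f_n^{-1}(D)\subseteq\mathbb P(R_n)$. On the affine chart $u^n\ne0$, the function $b/u^n$ is a polynomial in the functions $r/u^n$ with $r\in R_n$. The same identity holds in $K_D$. Elements of lower degree can first be multiplied by $u^N$. So $T_D$ lies in the subring of $Q$ generated by $S_D$ and $u^{-1}$.

*Step 2: the conductors are nonzero.* Call a finitely generated right $S_D$-module *small* if its Krull dimension [MR, Chapter 6] is less than that of $S_D$. Small modules are closed under subquotients and extensions. Hence
$$E=\{q\in Q:(qS_D+S_D)/S_D\text{ is small}\}$$
is a subring of $Q$ containing $S_D$. For products, note that $(qq'S_D+qS_D)/qS_D$ is an image of $(q'S_D+S_D)/S_D$.

All factors of the infinite chain $S_D\supset uS_D\supset u^2S_D\supset\cdots$ are isomorphic to $u^{-1}S_D/S_D$. By the definition of Krull dimension, this module is small. So $u^{-1}\in E$, and Step 1 gives $T_D\subseteq E$.

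Consider the graded two-sided ideals
$$\mathfrak a=\{s\in S_D:T_Ds\subseteq S_D\},\qquad\mathfrak c=\{s\in S_D:sT_D\subseteq S_D\}.$$
Write $T_D=\sum_{i=1}^r S_Dq_i$. Then $S_D/\mathfrak a$ embeds in the small module $\bigoplus_i(q_iS_D+S_D)/S_D$. So $\mathfrak a\ne0$. By symmetry, $\mathfrak c\neq0$.

*Step 3: using the induction hypothesis.* Let $\mathcal C_n\subseteq\mathcal R_n|_D$ be the subsheaf generated by $\mathfrak c_n$. Let $\mathcal J_n\subseteq\mathcal O_D$ be the annihilator of $(\mathcal R_n|_D)/\mathcal C_n$. If $\mathfrak c_n\neq0$ then $\mathcal J_n\neq0$, because $\mathcal R_n|_D$ is either invertible or torsion-free of rank one on a variety.

Since $\mathfrak c$ is two-sided, $\mathcal J_n+\mathcal J_n^\sigma\subseteq\mathcal J_{n+1}$. So the $\mathcal J_n$ stabilize at some $\mathcal J=\mathcal J_m\ne0$ with $\mathcal J^\sigma\subseteq\mathcal J$. The ascending chain condition forces $\mathcal J^\sigma=\mathcal J$. The induction hypothesis for the subscheme defined by $\mathcal J$ gives, for $n\gg0$,
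$$(T_D)_{m+n}=(S_D)_{m+n}+H^0(\mathcal J\cdot\mathcal R_{m+n}|_D)\subseteq(S_D)_{m+n}+H^0(\mathcal C_m\otimes\mathcal L_n^{\sigma^m}).$$
Apply $\sigma$-ampleness to the kernel of $\mathfrak c_m\otimes\mathcal O_D\to\mathcal C_m$. It shows that the last term equals $\mathfrak c_m(B_D)_n$ for $n\gg0$. Hence
$$(T_D)_{m+n}\subseteq(S_D)_{m+n}+\mathfrak c_m(B_D)_n\qquad(n\gg0).\tag{3}$$
If $D\ne X$, then $\mathfrak cB_D=\mathfrak cT_D\subseteq S_D$, and we are done.

*Step 4: the case $D=X$.* Since $T/S$ is a noetherian right module, it suffices to show that each $b\in T_{m+n}$, with $n$ as in (3), satisfies $bS_j\subseteq S$ for $j\gg0$.

Put $\mathcal E_j=\mathcal R_j/\mathcal I_n^{\sigma^{-n}}\mathcal R_j$. Let $J$ be the kernel of the right module map $S\to\bigoplus_j H^0(\mathcal E_j)$. Then $B_nJ\subseteq T$, so (3) gives $bJ\subseteq S$. Also $b\mathfrak a\subseteq S$. It remains to show that $S/(J+\mathfrak a)$ is finite-dimensional.

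The $\mathcal E_j$ are supported on a fixed finite set $\Sigma$ of points with critically dense orbits. Choose $j_0$ such that $\sigma^j\Sigma$ misses $Z$ for $j\ge j_0$. Then $\mathcal E_j=\mathcal E_{j_0}\otimes\mathcal L_{j-j_0}^{\sigma^{j_0}}$ for $j\geq j_0$. A composition series of $\mathcal E_{j_0}$ therefore gives a finite filtration of $\bigoplus_{j\ge j_0}H^0(\mathcal E_j)$ whose factors are shifted point modules. Each factor belongs to some $x\in\Sigma$, and a homogeneous $s\in S$ acts on its degree $j$ part by the value of $s$ at $\sigma^jx$.

If $S/(J+\mathfrak a)$ were infinite-dimensional, a tail of one of these factors would be a subquotient of it. Then $\mathfrak a$ would vanish at $\sigma^jx$ for all $j\gg0$. These points are dense, which contradicts $\mathfrak a\ne0$. ∎

## 7. Proof of Theorem B

The strict transform is $X_\infty=\varprojlim X_n$, where $X_n\subseteq Y_n$ is the reduced closure of the generic point module. For $n\ge N$, the ideal of $X_n$ is the $\mathcal O_X$-torsion of $\mathcal O_{Y_n}$.

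By (2), $\phi:Y_{n+1}\to Y_n$ is a closed immersion over $X\setminus\sigma^{-n}Z$. Being scheme-theoretically dominant, it is an isomorphism there. So $U_{n+1}\to U_n$ is an open immersion over that set.

Fix an affine open $\operatorname{Spec}C\subset X$. Let $\operatorname{Spec}A_n$ and $\operatorname{Spec}A$ be its preimages in $U_n$ and $U$, so that $A=\varinjlim A_n$. By flatness, the preimage of $X_\infty$ is defined by the $C$-torsion ideal $\mathfrak t\subset A$.

Let $0\ne a\in C[c]$. By critical density there is $n_0\geq N$ such that the leading coefficient of $a$ vanishes at no point of $\sigma^{-n}Z$ for $n\ge n_0$. Then $a$ is invertible on the fibres of $U_n$ over those points. So for $n\geq n_0$, the map $\operatorname{Spec}A_{n+1}\to\operatorname{Spec}A_n$ is an open immersion over a neighbourhood of the zero set of $a$. This has two consequences.

- Every ideal of $A_n/aA_n$, and hence of $A/aA$, is extended from $A_{n_0}$. So $A/aA$ is noetherian.
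- If $a^e$ kills the $a$-power torsion of $A_{n_0}$, then it kills that of every later $A_n$, and hence that of $A$.

We have $A/\mathfrak t\subseteq A\otimes_CK\subseteq K(c)$, so every nonzero ideal of $A/\mathfrak t$ contains some nonzero $a\in C[c]$. By the first point, $A/\mathfrak t$ is noetherian. Hence $X_\infty$ is noetherian.

Suppose that $F=X_\infty$ over a nonempty open set. Then $\mathfrak t$ is the $a$-power torsion for some nonzero $a\in C$. By the second point, $\mathfrak t\cap a^eA=a^e\mathfrak t=0$ for some $e$. So $A$ embeds in the noetherian module $A/\mathfrak t\oplus A/a^eA$, and $F$ is noetherian.

Conversely, suppose that $F$ has some noetherian atlas. On it, the ideal of $X_\infty$ is coherent and is $\mathcal O_X$-torsion. Over $\operatorname{Spec}C$ it is therefore killed by one nonzero $a\in C$. By descent, $F=X_\infty$ where $a\ne0$.

Finally, let $P$ be a local complete intersection with at most one point on each orbit. By Proposition 4.1, $Y_n$ is a closed subscheme of the fibre product over $X$ of the schemes $\mathbb P(\mathcal I^{\sigma^i})$ for $0\le i<n$. Locally on $X$, at most one factor is nontrivial. That factor is the blowup of its ideal, since the ideal is generated by a regular sequence. So the product is integral and birational to $X$, and $Y_n=X_n$. ∎

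## 8. Proof of Theorem C

Rogalski and Stafford [RS] observed that naïve blowups at fat points have extra components in their truncated point schemes. We show that infinitely many such components survive in $Y_\infty$. We use two published facts.

- On a projective variety of dimension $\geq2$, the ring $R(X,\mathcal L,\sigma,P)$ is noetherian if $\mathcal L$ is $\sigma$-ample and the points of $P$ have critically dense orbits [RS0, Theorem 1.1].
- In a polynomial ring, a product of $e$ nonzero ideals generated by linear forms has regularity $e$ [CH, Theorem 3.1]. In particular, it agrees with its saturation in degrees $\ge e$.

**The algebra.** Let $X=\mathbb P^2_{\mathbb C}$, let $\sigma(a:b:c)=(a:2b:3c)$, and let $z_i=\sigma^{-i}(1:1:1)$. A nonzero form evaluated at $(1,2^n,3^n)$ is an exponential sum with distinct positive bases, so it is nonzero for $|n|\gg0$. Thus the orbit is critically dense. Let $P$ have ideal $\mathfrak m_{z_0}^2$, and put
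$$R=R(\mathbb P^2,\mathcal O(3),\sigma,P).$$
This ring is noetherian by the first fact. Let $V$ be the space of linear forms, and let $V_i\subset V$ consist of those vanishing at $z_i$. By the second fact, $R_n=\prod_{i=0}^{n-1}(VV_i^2)$, so $R$ is generated in degree 1.

**Its point modules.** Identify $R_1$ with $VV_i^2$ by $\sigma^i$. A point of $F(A)$ is then a sequence of rank-one quotients $\ell_i$ of $A\otimes VV_i^2$ whose tensor products factor through multiplication of forms. In particular, working locally on $\operatorname{Spec}A$,
$$\ell_i(vq)\,\ell_{i+1}(v'q')=\ell_i(v'q)\,\ell_{i+1}(vq')\qquad(v,v'\in V,\ q\in V_i^2,\ q'\in V_{i+1}^2).$$
Choosing $v',q'$ so that $\ell_{i+1}(v'q')$ is a unit, we find that
$$\ell_i(vq)=x(v)\,\mu_i(q)$$
for unique points $x\in\mathbb P(V)(A)=X(A)$ and $\mu_i\in\mathbb P(V_i^2)(A)$. The same relation shows that $x$ is independent of $i$. This argument also applies to germs, so $x$ defines a morphism $H\to X$.

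If $x(a)$ is a unit for some $a\in V_i$, then
$$x(a)^2\mu_i(vv')=x(v)x(v')\mu_i(a^2)\qquad(v,v'\in V_i).$$
Hence:

$(*)$ *If $x$ misses $z_i$, then $\mu_i$ and $\ell_i$ are given by evaluation at $x$.*

**The point space is not noetherian.** For $j\ge0$, let $O_j\subset F$ be the open subfunctor on which the symmetric form $\mu_j(vv')$ on the two-dimensional space $V_j$ is nondegenerate. Evaluation gives a form of rank one. So by $(*)$, every field-valued point of $O_j$ lies over $z_j$, and the $O_j$ are pairwise disjoint.

Each $O_j$ is nonempty. To see this, dehomogenize at $z_j$ and identify $V_j^2$ with $\mathfrak m^2/\mathfrak m^3$, where $\mathfrak m=\mathfrak m_{z_j}$. Choose a nondegenerate $\mu$, and set
$$\ell_j(f)=\mu(f\bmod\mathfrak m^3),\qquad \ell_i(f)=f(z_j)\quad(i\ne j).$$
The product of $\ell_0,\dots,\ell_{n-1}$ is $f\mapsto f(z_j)$ if $n\le j$, and is $f\mapsto\mu(f\bmod\mathfrak m^3)$ if $n>j$. So these functionals define a point of $O_j$.

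Any scheme that surjects onto $F$ therefore contains infinitely many disjoint nonempty open sets. Such a scheme is not noetherian.

**Hypotheses (i)–(iv) hold.** Condition (ii) is clear. By $(*)$, $\Omega\subseteq\{z_0,z_1,\dots\}$, which gives (iv). If $A$ is local, a point of $X(A)$ meets at most one $z_i$. So $(*)$ shows that $H(A)\to X(A)$ is bijective for every local $A$. This gives (iii).

For (i), let $h:H\to W$ be a morphism to any scheme. By the bijection just proved, $h$ determines morphisms $\alpha_x:\operatorname{Spec}\mathcal O_{X,x}\to W$ compatible with generization. These define a map of sets $\alpha:X\to W$.

The map $\alpha$ is continuous. Indeed, the preimage of a closed set is stable under specialization, because each $\alpha_x$ is continuous. It is also the image of a closed subset of the affine scheme $U$, since $U\to X$ is surjective and $U\to W$ is continuous. The image of a quasi-compact morphism is closed whenever it is stable under specialization.

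A rational function on $X$ is regular on an open set exactly when it lies in all its local rings. So the $\alpha_x$ make $\alpha$ a morphism. The map $h$ and the composite $H\to X\xrightarrow{\alpha}W$ agree on local rings, hence on all rings. Any other factorization has the same $\alpha_x$, so $\alpha$ is unique. Thus $X$ corepresents $H$. ∎
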